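\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\mq}{\widehat{\mathsf{m}}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\fluct}{\operatorname{fluct}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\allowdisplaybreaks

\begin{document}
\title[$q$-Deformed polyanalytic Ginibre ensembles of arbitrary order]{$q$-Deformed polyanalytic Ginibre ensembles of arbitrary order:\\ limiting laws and central limit theorems under optimal regularity}
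\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Sato proved a circular law and a central limit theorem for the $q$-deformed polyanalytic Ginibre ensembles with $q=e^{-\lambda/N}$, fixed polyanalytic order $m$ and smooth test functions. We find the limiting density and prove a central limit theorem, with explicit variance, for every growth rate of $m$. For $m=o(N)$ the theorem holds for test functions in $H^1$, and this regularity is necessary inside the droplet. When $m$ is at least of order $N$, it holds in $H^s$ for every $s>1/2$. The main tool is a variance inequality that is uniform in $m$ and $N$. The method also gives a central limit theorem for the undeformed ensembles with $m=O(N)$.
\end{abstract}
\maketitle

\section{Introduction}

The complex Ginibre ensemble describes $N$ free fermions in the lowest Landau level. Moving the particles to the $m$th level, or putting $N$ particles in each of the first $m$ levels, gives the pure and the full polyanalytic Ginibre ensembles of Haimi and Hedenmalm \cite{HH13}. Their linear statistics are asymptotically Gaussian. This is due to Rider and Vir\'ag \cite{RV07} for $m=1$ and to Haimi and Wennman \cite{HW19} for fixed $m$. Recently, Jung and Sato \cite{JS26} constructed $q$-deformations of these ensembles, which live on a geometric family of circles, and extended the circular law and the central limit theorem to them.

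In \cite{HW19,JS26} the order $m$ is fixed and the test function is smooth. Both papers leave the regime of growing $m$ open; see \cite[Section 1]{HW19} and \cite[Remark 1.4]{JS26}. Our aim is to remove both restrictions.

\subsection{$q$-deformed polyanalytic Ginibre ensembles}
Let $q=e^{-h}\in(0,1)$, $\Lambda=q^{\mathbb Z}$, $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$ and $w(t)=1/(-t;q)_\infty$. We write $z=\sqrt t\,e^{i\theta}$ and $dA=dt\,d\theta/2\pi$. The reference measure is given by
\[
\int f\,d\mq=(1-q)\sum_{t\in\Lambda}t\,w(t)\int_0^{2\pi}f(\sqrt t\,e^{i\theta})\frac{d\theta}{2\pi}.
\]
By \cite[Propositions 2.3, 2.4]{JS26}, after rescaling, the polynomials
\begin{equation}\label{eq:phi}
\varphi_{r,j}=q^{\frac{r+j+(j-r)^2}{4}}\sqrt{\frac{(q;q)_r(q;q)_j}{1-q}}\sum_{i=0}^{r\wedge j}\frac{(-1)^{r-i}q^{(r-i)(j-i)}z^{j-i}\bar z^{r-i}}{(q;q)_i(q;q)_{r-i}(q;q)_{j-i}},\qquad r,j\ge0,
\end{equation}
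are orthonormal in $L^2(\mq)$. We call $(r,j)$ a \emph{state} and $r$ its \emph{level}.

Let $P_{m,N}$ be the orthogonal projection onto the span of $\{\varphi_{m-1,j}\}_{j<N}$, and let $P^{\full}_{m,N}=\sum_{i=1}^mP_{i,N}$. The determinantal point processes (DPPs) of these projections are the rescaled \emph{pure} and \emph{full} ensembles of \cite{JS26}. The symbol $\#$ stands for either type. If $\{z_i\}$ is the configuration and $g$ is real, we put
\[
\fluct^\#_{m,N}(g)=\sum_ig(z_i)-\mathbb E\sum_ig(z_i).
\]
We denote the norm of $H^s(\C)$ by $\|\cdot\|_s$, with $\|\cdot\|_0$ the norm of $L^2(dA)$. For $s>1/2$, functions in $H^s$ are evaluated on the circles $|z|^2\in\Lambda$ by their traces.

\subsection{Main results and discussion}
Fix $\lambda>0$. All limits are taken as $N\to\infty$ with
\begin{equation}\label{eq:regime}
q=e^{-\lambda/N},\qquad m=m_N,\qquad m/N\to\tau\in[0,\infty],\qquad n:=m\wedge N,
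\end{equation}
where $m$ is either constant or tends to infinity. Every sequence of orders has a subsequence of this kind. When $\tau=\infty$ the pure ensemble escapes to infinity. In this case, called the \emph{rescaled case}, we multiply its particles by $q^{(m-1)/2}$.

For $0<y<\infty$, put $b=e^{\lambda y}$, $t=|z|^2$ and
\begin{equation}\label{eq:rho}
\varrho_y(z)=\frac{1}{\pi\lambda(b+t)}\arccos\bigg(\frac{e^{-\lambda}(b+t)^2-b-(2b-1)t}{2\sqrt{b(b-1)t(1+t)}}\bigg).
\end{equation}
Here $\arccos$ is extended by $0$ on $(1,\infty)$ and by $\pi$ on $(-\infty,-1)$. Let $\varrho_0$ be the $q$-deformed circular law of \cite{JS26}, which equals $1/(\lambda(1+t))$ on $D_\lambda=\{|z|^2\le e^\lambda-1\}$ and vanishes outside. Let $\varrho_\infty(z)=\lim_{y\to\infty}e^{\lambda y}\varrho_y(e^{\lambda y/2}z)$. Finally, set $\varrho^{\full}_\tau=(\tau\wedge1)^{-1}\int_0^\tau\varrho_y\,dy$ for $\tau>0$, and $\varrho_0^{\full}=\varrho_0$.

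\begin{theorem}\label{thm:law}
Under \eqref{eq:regime}, the pure and the full ensemble satisfy, respectively,
\[
\frac1N\sum_i\delta_{z_i}\to\varrho_\tau\,dA,\qquad \frac1{nN}\sum_i\delta_{z_i}\to\varrho^{\full}_\tau\,dA
\]
in probability. The convergence is weak, except for the full ensemble with $\tau=\infty$, where it is vague.
\end{theorem}

To describe the fluctuations, we introduce for $x,y\ge0$
\begin{gather*}
Z_{x,y}(\theta,\omega)=e^{\lambda y/2}\sqrt{e^{\lambda x}-1}\,e^{i\theta}-e^{\lambda x/2}\sqrt{e^{\lambda y}-1}\,e^{-i\omega},\\
\widehat g_{x,y}(k,l)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}g(Z_{x,y}(\theta,\omega))e^{-ik\theta-il\omega}\,d\theta\,d\omega.
\end{gather*}
In the rescaled case we use $Z_{x,\infty}=\lim_{y\to\infty}e^{-\lambda y/2}Z_{x,y}$. For $\tau>0$, define
\begin{align}
V(g)&=\frac1{\tau\wedge1}\int_0^1\sum_{k}\sum_{l\ne0}|\widehat g_{x,\tau}(k,l)|^2\,dx,\label{eq:Vpure}\\
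V^{\full}(g)&=\frac1{2(\tau\wedge1)}\sum_{k,l}\bigg(|l|\int_0^1|\widehat g_{x,\tau}(k,l)|^2\,dx+|k|\int_0^\tau|\widehat g_{1,y}(k,l)|^2\,dy\bigg).\label{eq:Vfull}
\end{align}
The first integral in \eqref{eq:Vfull} is omitted if $\tau=\infty$. For $\tau=0$, we use the seminorms
\[
\|g\|^2_{H^1(D_\lambda^\circ)}=\int_{D_\lambda}|\bar\partial g|^2\,dA,\qquad \|g\|^2_{H^{1/2}(\partial D_\lambda)}=\sum_k|k|\,|\widehat g_{1,0}(k,0)|^2,
\]
and define, reading $1/m$ as $0$ if $m\to\infty$,
\begin{equation}\label{eq:V0}
\begin{split}
V(g)&=\Big(2-\frac1m\Big)\|g\|^2_{H^1(D_\lambda^\circ)}+\frac1{2m}\|g\|^2_{H^{1/2}(\partial D_\lambda)},\\
V^{\full}(g)&=\|g\|^2_{H^1(D_\lambda^\circ)}+\frac12\|g\|^2_{H^{1/2}(\partial D_\lambda)}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:CLT}
Assume \eqref{eq:regime}, and let $g$ be real with compact support. Suppose that $g\in H^1(\C)$ if $\tau=0$, and that $g\in H^s(\C)$ for some $s>1/2$ if $\tau>0$. Then $V^\#(g)<\infty$,
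\[
n^{-1/2}\fluct^\#_{m,N}(g)\longrightarrow\mathcal N(0,V^\#(g))
\]
in distribution, and the variances converge as well. For the pure ensemble with $\tau>0$, the Sobolev condition may be replaced by the condition that $g$ is bounded, Borel and continuous almost everywhere.
\end{theorem}

The case of fixed $m$ and $g\in C_c^\infty$ is \cite[Theorem 1.2]{JS26}, and we use that result in the proof. The exponents in Theorem \ref{thm:CLT} cannot be lowered. For $s\le1/2$, functions in $H^s$ have no traces on circles in general, so the statistic is not defined. For $\tau=0$ we have the following converse.

\begin{theorem}\label{thm:converse}
Assume \eqref{eq:regime} with $\tau=0$. Let $g$ be real and continuous with compact support. If the restriction of $g$ to $D_\lambda^\circ$ is not in $H^1$, then $m^{-1}\Var(\fluct^\#_{m,N}(g))\to\infty$, and $m^{-1/2}\fluct^\#_{m,N}(g)$ is not tight.
\end{theorem}

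Thus, for continuous $g$ with compact support in $D_\lambda^\circ$, the sequence $m^{-1/2}\fluct^\#_{m,N}(g)$ converges in distribution if and only if $g\in H^1$.

The key to Theorem \ref{thm:CLT} is a non-asymptotic inequality. Put $\cE(g)=\frac14\int_\C|\nabla g|^2\,dA$.

\begin{theorem}\label{thm:var}
For all $q\in[e^{-1},1)$, all $m,N\ge1$ and all real $g\in H^1(\C)$,
\[
\Var(\fluct^\#_{m,N}(g))\le200\,q^{-(m\wedge N)}(m\wedge N)\,\cE(g).
\]
\end{theorem}

Under \eqref{eq:regime}, the factor $q^{-(m\wedge N)}$ is at most $e^\lambda$, whatever $m$ is. Our last result concerns the classical ensembles of \cite{HH13,HW19}, with weight $e^{-N|z|^2}dA$.

\begin{theorem}\label{thm:classical}
For the classical ensembles, Theorem \ref{thm:var} holds with $q=1$. If $\tau<\infty$, Theorems \ref{thm:CLT} and \ref{thm:converse} hold with $D_\lambda$ replaced by the unit disk and $Z_{x,y}=\sqrt x\,e^{i\theta}-\sqrt y\,e^{-i\omega}$. For $\tau>0$, it suffices that the compactly supported function $g$ lie in $H^{1/2}$ for the full ensemble, and in $L^2$ for the pure ensemble.
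\end{theorem}

\begin{remark}
Central limit theorems in $H^1$ for the invariant analytic DPPs go back to \cite{RV07b}. For the classical ensemble with $m=1$, a bound by $\cE(g)$ with a better constant follows from the Poincar\'e inequality of Chafa\"i \cite{Ch26}. His use of holomorphic and antiholomorphic projections is related to our comparison of $g$ with $\bar g$ in Section \ref{sec:var}. A fixed number of Landau levels on a manifold is treated in \cite{Ko26}. For fermions governed by Schr\"odinger operators in dimension at least two, Deleporte and Lambert \cite{DL21} proved Gaussian fluctuations; the exact variance asymptotics in that setting are posed as a problem in \cite{DL23}.
\end{remark}

We outline the proofs. Multiplication by a polynomial is a band matrix in the system \eqref{eq:phi}, so its mean and variance can be read off from the recurrence coefficients, in the spirit of \cite{KV99,BD17}. Once the variance diverges, Gaussianity follows from a general bound for DPPs. The main work is Theorem \ref{thm:var}. We prove it with a version of the Thomas--Reiche--Kuhn sum rule, applied to pairs of angular modes with a cutoff level that depends on the mode.

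\subsection{Further directions}
We do not treat scalings with $q^{m\wedge N}\to0$, for which Theorem \ref{thm:var} deteriorates, nor the classical pure ensemble with $m/N\to\infty$. The best constant in Theorem \ref{thm:var} is left open.

\subsection*{Organization of the paper}
Section \ref{sec:levels} collects facts about the $q$-Landau levels and about DPPs. Theorem \ref{thm:law} is proved in Section \ref{sec:law}, and Theorem \ref{thm:var} in Section \ref{sec:var}. Section \ref{sec:CLT} contains the proofs of Theorems \ref{thm:CLT}, \ref{thm:converse} and \ref{thm:classical}.

\section{The $q$-Landau levels}\label{sec:levels}

\subsection{Recurrence and ladder relations}
Put $\eps_r=1-q^r$, $\alpha_{r,j}=q^{-(r+j)/2}\sqrt{\eps_j}$ and $\gamma_{r,j}=q^{-(r+j)/2}\sqrt{\eps_r}$. Polynomials with a negative index are zero. By \cite[Proposition 2.8]{JS26},
\begin{equation}\label{eq:rec}
z\varphi_{r,j}=\alpha_{r,j+1}\varphi_{r,j+1}-\gamma_{r,j}\varphi_{r-1,j},\qquad
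\bar z\varphi_{r,j}=\alpha_{r,j}\varphi_{r,j-1}-\gamma_{r+1,j}\varphi_{r+1,j}.
\end{equation}
Moreover, \eqref{eq:phi} gives the symmetry
\begin{equation}\label{eq:sym}
\overline{\varphi_{r,j}}=(-1)^{r+j}\varphi_{j,r}.
\end{equation}
Let $\pi_r$ be the projection onto the closed span of $\{\varphi_{r,j}\}_{j\ge0}$, and let $\Pi_\nu=\sum_{r<\nu}\pi_r$.

A function $e^{i\ell\theta}F(t)$ is said to have \emph{mode} $\ell$. We identify it isometrically with $\psi=\sqrt{(1-q)tw(t)}\,F\in\ell^2(\Lambda)$. The polynomial $\varphi_{r,j}$ has mode $j-r$ and corresponds to a real function $\psi_{r,j}$. For $\psi$ of mode $\ell$ and $u$ of mode $\ell+1$, define $\sa\psi$ of mode $\ell+1$ and $\sa^*u$ of mode $\ell$ by
\[
(\sa\psi)(t)=\frac{q^{-\ell/2}\psi(t)-\sqrt{q+t}\,\psi(t/q)}{\sqrt t},\qquad
(\sa^*u)(t)=\frac{q^{-\ell/2}u(t)-\sqrt{1+t}\,u(qt)}{\sqrt t}.
\]
These are the rescaled forms of the operators $\sqrt{1-q}\,\mathcal R_q^*$ and $\sqrt{1-q}\,\mathcal R_q$ of \cite[Section 2.3]{JS26}. The relations proved there read
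\begin{equation}\label{eq:ladder}
\sa\varphi_{r,j}=\sqrt{\eps_r}\,\varphi_{r-1,j},\qquad \sa^*\varphi_{r,j}=\sqrt{\eps_{r+1}}\,\varphi_{r+1,j},\qquad \sa\sa^*=q\,\sa^*\sa+1-q.
\end{equation}
The last one is an identity of difference operators, as one checks from the definitions. With $\ell=j-r$, the equation $\sa^*\sa\varphi_{r,j}=\eps_r\varphi_{r,j}$ becomes
\begin{equation}\label{eq:eigen}
\Big(\frac{q^{-\ell}+1}{t}+q^r\Big)\psi_{r,j}(t)=q^{-\ell/2}\Big(\frac{\sqrt{q+t}}{t}\psi_{r,j}(t/q)+\frac{\sqrt{q+qt}}{qt}\psi_{r,j}(qt)\Big).
\end{equation}

\begin{lemma}\label{lem:diag}
For $r\ge0$ and $t\in\Lambda$,
\[
\sum_{j\ge0}\psi_{r,j}(t)^2=\frac{q^rt}{1+q^rt},\qquad \sum_{j\ge0}q^{-j}\psi_{r,j}(t)^2=t.
\]
\end{lemma}

\begin{proof}
The first identity is the diagonal formula of \cite[Theorem 2.1]{JS26}. For $r=0$, the second is Euler's identity $\sum_jq^{j(j-1)/2}t^j/(q;q)_j=(-t;q)_\infty$. For $r\ge1$, compute $\sqrt t\,\psi_{r,j}\psi_{r-1,j}$ with each of the two relations \eqref{eq:rec}. Comparing the results gives
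\[
\sqrt{\eps_r}\,q^{-j}(\psi_{r,j}^2-\psi_{r-1,j}^2)=Y_j-Y_{j+1},\qquad Y_j=q^{1/2-j}\sqrt{\eps_j}\,\psi_{r,j}\psi_{r-1,j-1}.
\]
Here $Y_0=0$, and $Y_j\to0$ by \eqref{eq:phi}. Hence the second sum does not depend on $r$.
\end{proof}

Let $\|f\|_\Lambda^2=\sum_{t\in\Lambda}\frac t{1+t}\int_0^{2\pi}|f(\sqrt t\,e^{i\theta})|^2\frac{d\theta}{2\pi}$. The first identity shows that the multiplication operator $f$ satisfies
\begin{equation}\label{eq:level}
\|f\pi_r\|_{\HS}\le\|f\|_\Lambda,\qquad \|f(q^{r/2}\,\cdot)\pi_r\|_{\HS}=\|f\|_\Lambda.
\end{equation}

The polynomials are not dense in $L^2(\mq)$, so we must control $\sa^*\sa$ on their orthogonal complement. The spectral theory of this difference operator is worked out in \cite{CKK99}. We give a direct proof of the bound we need, by a duality argument of H\"ormander type. Let $\mathcal F$ be the space of functions with finitely many modes, each finitely supported in $\Lambda$.

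\begin{lemma}\label{lem:gap}
For $f\in\mathcal F$ and $\nu\ge0$,
\[
\|\sa f\|^2\ge\sum_{r<\nu}\eps_r\|\pi_rf\|^2+\eps_\nu\|(1-\Pi_\nu)f\|^2.
\]
\end{lemma}

\begin{proof}
The case $\nu=0$ is trivial. Assume the claim for $\nu$, and let $W=\sum_{r<\nu}\eps_{r+1}\pi_r+\eps_{\nu+1}(1-\Pi_\nu)$. The commutation relation in \eqref{eq:ladder} gives $\|\sa^*u\|^2\ge\langle Wu,u\rangle$ for $u\in\mathcal F$. Therefore
\[
|\langle f,\sa^*u\rangle|^2=|\langle\sa f,u\rangle|^2\le\langle W^{-1}\sa f,\sa f\rangle\,\|\sa^*u\|^2.
\]
A vector orthogonal to $\sa^*\mathcal F$ solves $\sa v=0$ in each mode $\ell$. The solutions of this first-order equation are the multiples of $z^\ell$, which lies in $L^2(\mq)$ only for $\ell\ge0$. Thus $\sa^*\mathcal F$ is dense in the range of $1-\pi_0$. By \eqref{eq:ladder} we also have $\|\pi_r\sa f\|^2=\eps_{r+1}\|\pi_{r+1}f\|^2$. It follows that
\[
\|(1-\pi_0)f\|^2\le\langle W^{-1}\sa f,\sa f\rangle=\sum_{r=1}^\nu\|\pi_rf\|^2+\frac1{\eps_{\nu+1}}\Big(\|\sa f\|^2-\sum_{r=1}^\nu\eps_r\|\pi_rf\|^2\Big).
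\]
This is the claim for $\nu+1$.
\end{proof}

\subsection{Linear statistics of projection DPPs}
Let $X$ be the centered linear statistic of a real function $g$ for the DPP of a finite-rank projection $P$. Recall that
\begin{equation}\label{eq:varHS}
\Var X=\|(1-P)gP\|_{\HS}^2=\tfrac12\|[g,P]\|^2_{\HS}\le\|gP\|^2_{\HS}.
\end{equation}
Soshnikov's central limit theorem \cite{So02} requires the variance to exceed a power of the mean, which fails if $m$ grows slowly. We use the following bound instead. Estimates of this kind are due to Breuer and Duits \cite{BD14}.

\begin{lemma}\label{lem:mgf}
If $g$ is bounded and $\Psi(u)=\log\mathbb Ee^{uX}$, then
\[
e^{-2|u|\|g\|_\infty}\Var X\le\Psi''(u)\le e^{2|u|\|g\|_\infty}\Var X,\qquad u\in\mathbb R.
\]
In particular, consider a sequence of such DPPs, with $\|g\|_\infty$ bounded. If $c_N\to\infty$ and $\Var X/c_N\to V$, then $X/\sqrt{c_N}\to\mathcal N(0,V)$ in distribution.
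\end{lemma}

\begin{proof}
The joint density is the squared modulus of a Slater determinant. Tilting it by $e^{uX}$ therefore gives the DPP of the projection $Q$ onto $e^{ug/2}\operatorname{Ran}P$. So $\Psi''(u)$ and $\Psi'''(u)$ are the second and third cumulants for this DPP. With $B=(1-Q)gQ$, they equal $\tr B^*B$ and
\[
\tr\big(g^3Q-3g^2QgQ+2(gQ)^3\big)=\tr(B^*gB)-\tr(BgB^*).
\]
Hence $|\Psi'''|\le2\|g\|_\infty\Psi''$, which gives the bounds. Taylor's formula then shows that $\Psi(u/\sqrt{c_N})\to Vu^2/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

In this section we assume \eqref{eq:regime}. In the rescaled case, test functions are evaluated at $q^{(m-1)/2}z$, which multiplies the coefficients in \eqref{eq:rec} by $q^{(m-1)/2}$.

\subsection{Localization and matrix elements}

\begin{lemma}\label{lem:tail}
(i) Suppose that $\tau<\infty$, or that we are in the rescaled case. There is $R_0$ such that every function $f$ of polynomial growth that vanishes on $\{|z|\le R_0\}$ satisfies $\|f\varphi_{r,j}\|^2=O(4^{-N})$, uniformly for $r<m$ and $j<N$.

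(ii) For each $R>0$ there are $T\geq 1$ and $C$ such that every $f$ supported in $\{|z|\le R\}$ satisfies, without rescaling,
\[
\sum_{r\ge TN}\sum_{j<N}\|f\varphi_{r,j}\|^2\le CN2^{-N}\|f\|_\Lambda^2.
\]
\end{lemma}

\begin{proof}
(i) The coefficients met in expanding $z^N\varphi_{r,j}$ by \eqref{eq:rec} are bounded by a constant $K$, so $\|z^N\varphi_{r,j}\|\le(2K)^N$. Take $R_0=4K$. If $|f|\le C|z|^p$ and $N\geq p$, then $|f|\le CR_0^{p-N}|z|^N$, and the claim follows.

(ii) Put $u=\psi_{r,j}/\sqrt t$, so that $|u|\le1$ by Lemma \ref{lem:diag}. With $\ell=j-r$, equation \eqref{eq:eigen} reads
\[
(q^{-\ell/2}+q^{\ell/2}+tq^{r+\ell/2})u(t)=\sqrt{1+t/q}\,u(t/q)+\sqrt{1+t}\,u(qt).
\]
Hence $M(\sigma)=\sup_{t\le\sigma}|u(t)|$ satisfies $M(\sigma)\le2q^{(r-j)/2}\sqrt{1+\sigma/q}\,M(\sigma/q)$. Iterating $N$ times gives
\[
M(R^2)^2\le\big(4(1+e^\lambda R^2)\big)^Ne^{-\lambda(r-j)}.
\]
For large $T$, the sum of these bounds over $r\ge TN$, $j<N$ is $O(N2^{-N})$. Since $\|f\varphi_{r,j}\|^2\le(1+R^2)M(R^2)^2\|f\|^2_\Lambda$, we are done.
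\end{proof}

We write $g_{r,j}(k,l)=\langle g\varphi_{r,j},\varphi_{r+l,j+k}\rangle$.

\begin{lemma}\label{lem:matrix}
Fix $k$ and $l$. Let $g$ be a polynomial, or a continuous function with compact support. If $\tau<\infty$, then
\[
g_{r,j}(k,l)=\widehat g_{j/N,\,r/N}(k,l)+o(1)
\]
uniformly for $r<m$ and $j<N$. In the rescaled case, the same holds for $r=m-1$, with $r/N$ replaced by $\infty$.
\end{lemma}

\begin{proof}
For a monomial, \eqref{eq:rec} expresses $g_{r,j}(k,l)$ as a finite sum over lattice paths from $(r,j)$ to $(r+l,j+k)$. A step in $j$ carries a weight $\alpha$, and a step in $r$ carries a weight $-\gamma$. Freezing these weights at $(r,j)$ gives exactly $\widehat g_{j/N,r/N}(k,l)$. The weights, extended by zero to negative $j$ and $r$ respectively, are uniformly continuous functions of $(j/N,r/N)$ on bounded sets. So freezing costs $o(1)$. In the rescaled case the weights converge uniformly to $\sqrt{e^{\lambda x}-1}$ and $-e^{\lambda x/2}$, where $x=j/N$.

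For continuous $g$, approximate by polynomials uniformly on a large disk and use Lemma \ref{lem:tail}(i).
\end{proof}

\subsection{Convergence of empirical measures}

\begin{lemma}\label{lem:density}
If $(x,\theta,\omega)$ is uniform on $[0,1]\times[0,2\pi]^2$, then $Z_{x,y}(\theta,\omega)$ has law $\varrho_y\,dA$. This law, and also the image of $dy\,d\theta\,d\omega/4\pi^2$ on $[0,\infty)\times[0,2\pi]^2$ under $Z_{1,y}$, are bounded by $\lambda^{-1}dA$.
\end{lemma}

\begin{proof}
The law is rotation invariant, and the case $y=0$ is immediate. Let $0<y<\infty$, $a=e^{\lambda x}$ and $b=e^{\lambda y}$. Then
\[
t=|Z_{x,y}|^2=2ab-a-b-2\sqrt{ab(a-1)(b-1)}\cos(\theta+\omega).
\]
For fixed $x$, the variable $t$ therefore has density $\pi^{-1}Q^{-1/2}$ on $\{Q>0\}$, where $Q=4ab(1+t)-(t+a+b)^2$. Substitute
\[
v=\frac{(b+t)^2/a-b-(2b-1)t}{2\sqrt{b(b-1)t(1+t)}},\qquad\text{so that}\qquad\frac{dx}{\pi\sqrt Q}=\frac{|dv|}{\pi\lambda(b+t)\sqrt{1-v^2}}.
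\]
At $a=1$ the numerator of $v$ is $t(1+t)+b(b-1)$, so $v\ge1$. Integration over $a\in[1,e^\lambda]$ gives \eqref{eq:rho}. The case $y=\infty$ follows by dominated convergence. Integration over all $a\ge1$ gives $1/(\lambda(b+t))\le1/\lambda$. The last assertion follows because $Q$ is symmetric in $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
The mean of the linear statistic of $g$ is the sum of $g_{r,j}(0,0)$ over the occupied states. Suppose that $\tau<\infty$ or that the ensemble is pure. By Lemmas \ref{lem:matrix} and \ref{lem:density}, all mixed moments of the mean empirical measure converge to those of the stated limit. The limit has compact support, so the mean measure converges weakly. For bounded $g$, \eqref{eq:varHS} bounds the variance by $\|g\|_\infty^2$ times the number of particles. Chebyshev's inequality gives convergence in probability.

Now consider the full ensemble with $\tau=\infty$, and let $g\in C_c$. Then $\|g\|^2_\Lambda=O(N)$. By Lemma \ref{lem:tail}(ii), replacing $m$ by $\lceil TN\rceil$ changes the mean and the bound $\|gP\|_{\HS}^2$ by $o(1)$. Also $|Z_{x,y}|\to\infty$ as $y\to\infty$, uniformly in $x\in[0,1]$. For large $T$, the claim therefore reduces to the case $\tau=T$.
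\end{proof}

\section{Variance inequalities}\label{sec:var}

In this section $q=e^{-h}$ with $0<h\le1$, and $m,N$ are arbitrary.

\subsection{Sums over the circles}
For absolutely continuous $F\ge0$, comparing $F(t)$ with its logarithmic average over $[t,t/q]$ gives
\begin{equation}\label{eq:riemann}
\sum_{t\in\Lambda}F(t)\le\frac1h\int_0^\infty F\,\frac{dt}t+\int_0^\infty|F'|\,dt.
\end{equation}

\begin{lemma}\label{lem:trace}
For $s>1/2$, we have $\|f\|_\Lambda^2\le C_s(h^{-1}\|f\|_0^2+\|f\|_s^2)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:riemann} to $t/(1+t)$ times the angular mean of $|f|^2$. This gives $\|f\|_\Lambda^2\le2h^{-1}\|f\|_0^2+\|f\|_0\|\nabla f\|_0$. Now split $f=\sum_{i\ge0}f_i$ in Fourier space, where $f_0$ has frequencies $|\xi|\le1/h$ and $f_i$ has frequencies $2^{i-1}<h|\xi|\le2^i$. Then $\|f_0\|_\Lambda^2\le Ch^{-1}\|f\|_0^2$, and $\|f_i\|_\Lambda^2\le C_s(2^i/h)^{1-2s}\|f\|_s^2$ for $i\ge1$. Sum the square roots.
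\end{proof}

The space $C_c^\infty(\C\setminus\{0\})$ is dense in $H^1(\C)$. By \eqref{eq:level} and Lemma \ref{lem:trace}, the Hilbert--Schmidt norms estimated below are continuous on $H^1$. All our projections preserve modes, so the squares of these norms, like $\cE$, are additive over the angular Fourier components of $g$. In proving bounds by $\cE(g)$, it thus suffices to consider $g$ and $\bar g$, where
\begin{equation}\label{eq:mode}
g=G(t)e^{ik\theta},\qquad k\ge0,\qquad G\in C_c^\infty(0,\infty).
\end{equation}
In this case $\cE:=\cE(g)=\int_0^\infty(t|G'|^2+\frac{k^2}{4t}|G|^2)\,dt\ge k\int_0^\infty|GG'|\,dt$. The Cauchy--Schwarz inequality and \eqref{eq:riemann} give
\begin{equation}\label{eq:G}
\sum_{t\in\Lambda}|G(t)-G(t/q)|^2\le h\cE,\qquad k\|G\|_\infty^2\le\cE,\qquad k^2\sum_{t\in\Lambda}|G(t)|^2\le\Big(\frac4h+2k\Big)\cE.
\end{equation}
Together with Lemma \ref{lem:diag}, the last bound disposes of high modes:
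\begin{equation}\label{eq:high}
\|g\Pi_m\|^2_{\HS}=\|\bar g\Pi_m\|^2_{\HS}\le6mh\cE\qquad\text{if }k>1/h.
\end{equation}

\subsection{A sum rule}
Let $g$ be as in \eqref{eq:mode}. For $f\in\{g,\bar g\}$, put
\[
e_{r,j}(f)=\|\sa(f\varphi_{r,j})\|^2-\eps_r\|f\varphi_{r,j}\|^2.
\]
Let $S_{\ell,\nu}$ be the set of states of mode $\ell$ and level less than $\nu$, and define
\[
E_\ell(\nu)=\sum_{S_{\ell,\nu}}e_{r,j}(g)+\sum_{S_{\ell+k,\nu}}e_{r,j}(\bar g).
\]
The individual terms $e_{r,j}$ may be negative, but these sums are not.

\begin{lemma}\label{lem:sumrule}
For $\ell\in\mathbb Z$ and $0\le\nu\le m$,
\[
\frac{E_\ell(\nu)}{hq^m}\ge\sum_{S_{\ell,\nu}}(\nu-r)\|(1-\Pi_\nu)g\varphi_{r,j}\|^2+\sum_{S_{\ell+k,\nu}}(\nu-r)\|(1-\Pi_\nu)\bar g\varphi_{r,j}\|^2.
\]
\end{lemma}

\begin{proof}
For $(r,j)\in S_{\ell,\nu}$, Lemma \ref{lem:gap} gives
\[
e_{r,j}(g)\ge\sum_{(r',j')\in S_{\ell+k,\nu}}(\eps_{r'}-\eps_r)|\langle g\varphi_{r,j},\varphi_{r',j'}\rangle|^2+(\eps_\nu-\eps_r)\|(1-\Pi_\nu)g\varphi_{r,j}\|^2.
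\]
The same inequality holds for $\bar g$, with the two sets exchanged. When we add all these inequalities, the two double sums cancel. Finally, $\eps_\nu-\eps_r=q^\nu(e^{h(\nu-r)}-1)\ge(\nu-r)hq^m$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $k\le1/h$, and let $S$ be a set of states of level less than $m$. Then the following sums converge absolutely, and
\[
\sum_Se_{r,j}(g)+\sum_Se_{r,j}(\bar g)\le21mh\cE.
\]
If $S$ is finite and all its states satisfy $j\ge r$, then also
\[
\sum_Se_{r,j}(\bar g)\le(7m+|S|/2)h\cE.
\]
\end{lemma}

\begin{proof}
Put $\beta=q^{-k/2}$, $\ell=j-r$ and
\[
\kappa_{r,j}(t)=q^{-\ell/2}\frac{\sqrt{q+t}}{t}\psi_{r,j}(t)\psi_{r,j}(t/q).
\]
All sums over $t$ run over $\Lambda$. Since $g\varphi_{r,j}$ has mode $\ell+k$, the definition of $\sa$ gives
\[
e_{r,j}(g)=\sum_t|G|^2\psi_{r,j}^2\Big(\frac{\beta^2q^{-\ell}+1}t+q^r\Big)-2\beta\sum_t\kappa_{r,j}(t)\operatorname{Re}\big(G(t)\overline{G(t/q)}\big).
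\]
Multiplying \eqref{eq:eigen} by $|G|^2\psi_{r,j}$ and summing, we get
\[
\sum_t|G|^2\psi_{r,j}^2\Big(\frac{q^{-\ell}+1}t+q^r\Big)=\sum_t\kappa_{r,j}(t)\big(|G(t)|^2+|G(t/q)|^2\big).
\]
With $d_{r,j}=\sum_t\kappa_{r,j}(t)|G(t)-G(t/q)|^2$, the two identities combine to
\begin{equation}\label{eq:e}
e_{r,j}(g)=\beta d_{r,j}+(\beta-1)\sum_t|G|^2\psi_{r,j}^2\Big(\frac{\beta q^{-\ell}-1}t-q^r\Big).
\end{equation}
The formula for $\bar g$ is the same, with $\beta^{-1}$ in place of $\beta$.

By Lemma \ref{lem:diag}, $\sum_j\psi_{r,j}^2/t\le1$ and $\sum_jq^{-\ell}\psi_{r,j}^2/t\le1$. The same lemma and the Cauchy--Schwarz inequality give
\[
\sum_j|\kappa_{r,j}(t)|\le q^r\Big(\frac{q+t}{q+q^rt}\Big)^{1/2}\le1.
\]
This proves absolute convergence. Since $\beta-1\le hk\le1$, \eqref{eq:G} yields
\[
\sum_S|d_{r,j}|\le mh\cE,\qquad(\beta-1)^2\sum_t|G|^2\le6h\cE.
\]

Now add \eqref{eq:e} for $g$ and for $\bar g$. The coefficient of $d_{r,j}$ is $\beta+\beta^{-1}\le3$. The coefficient of $1/t+q^r$ is $2-\beta-\beta^{-1}\le0$. The coefficient of $q^{-\ell}/t$ is $(\beta-1)^2(1+\beta^{-1}+\beta^{-2})\le3(\beta-1)^2$. The sum over $S$ is thus at most $(3+18)mh\cE$.

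If $\ell\ge0$, then $q^{-\ell}\ge1$, and \eqref{eq:e} for $\bar g$ gives
\[
e_{r,j}(\bar g)\le|d_{r,j}|+(1-\beta^{-1})^2\sum_t|G|^2\frac{\psi_{r,j}^2}t+(1-\beta^{-1})\|G\|_\infty^2.
\]
The first two terms sum over $S$ to at most $7mh\cE$. The third is at most $h\cE/2$, by \eqref{eq:G} and $1-\beta^{-1}\le hk/2$.
\end{proof}

\begin{proposition}\label{prop:shell}
For every $g\in H^1(\C)$ and $1\le d\le m$,
\[
\|(1-\Pi_m)g\Pi_{m-d+1}\|_{\HS}^2\le21\,q^{-m}\frac md\,\cE(g).
\]
\end{proposition}

\begin{proof}
We treat $g$ and $\bar g$ with $g$ as in \eqref{eq:mode}. If $k>1/h$, use \eqref{eq:high} and $dh\le q^{-m}$. If $k\le1/h$, sum Lemma \ref{lem:sumrule} with $\nu=m$ over all $\ell$. Keep only the states with $m-r\ge d$, and bound $\sum_\ell E_\ell(m)$ by Lemma \ref{lem:upper}.
\end{proof}

\subsection{The finite ensembles}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We start with the full ensemble and write $P=P^{\full}_{m,N}$. By \eqref{eq:sym}, the variance is symmetric in $m$ and $N$, so we may assume $m\le N$. Let $g$ be as in \eqref{eq:mode}. Since $P$ has finite rank,
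\[
\|(1-P)gP\|_{\HS}^2=\tr(|g|^2P)-\|PgP\|_{\HS}^2=\|(1-P)\bar gP\|_{\HS}^2.
\]
It thus suffices to estimate the last expression. By \eqref{eq:high}, we may assume $k\le1/h$.

On mode $\ell$, the projection $P$ coincides with $\Pi_{\nu_\ell}$, where $\nu_\ell=\min\{m,(N-\ell)_+\}$. Hence
\begin{equation}\label{eq:split}
\|(1-P)\bar gP\|_{\HS}^2=\sum_\ell\ \sum_{S_{\ell+k,\nu_{\ell+k}}}\|(1-\Pi_{\nu_\ell})\bar g\varphi_{r,j}\|^2.
\end{equation}
The modes with $\nu_\ell=m$ contribute at most $21q^{-m}m\cE$, by Proposition \ref{prop:shell} with $d=1$.

If $\nu_\ell<m$, then each state in the inner sum has $r=j-\ell-k\le N-1-\ell-k$, so that $\nu_\ell-r\ge k+1$. By Lemma \ref{lem:sumrule}, these modes contribute at most
\[
\frac{1}{(k+1)hq^m}\sum_{\ell\in\mathbb Z}E_\ell(\nu_\ell).
\]
The union of the sets $S_{\ell,\nu_\ell}$ is the rectangle $\{r<m,\ j<N\}$. The union of the sets $S_{\ell+k,\nu_\ell}$ is the rectangle $\{r<m,\ j<N+k\}$. The $km$ additional states satisfy $j\ge N>r$. The two parts of Lemma \ref{lem:upper} therefore give
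\[
\sum_\ell E_\ell(\nu_\ell)\le(28+k/2)mh\cE\le28(k+1)mh\cE.
\]
So \eqref{eq:split} is at most $49q^{-m}m\cE$. This proves the theorem for the full ensemble, with constant $49$.

For the pure ensemble, write $P_{m,N}=P^{\full}_{m,N}-P^{\full}_{m-1,N}$ and apply the triangle inequality to the commutator in \eqref{eq:varHS}. This gives the constant $196$.
\end{proof}

\begin{proposition}\label{prop:Hs}
Let $q=e^{-\lambda/N}$ and $s>1/2$, and let $g\in H^s(\C)$ be real. Then
\[
\Var(\fluct^\#_{m,N}(g))\le CN\|g\|_s^2.
\]
For the pure ensemble, rescaled or not, $C$ depends only on $\lambda$ and $s$. For the full ensemble it also depends on an upper bound for $m/N$.
\end{proposition}

\begin{proof}
The pure case follows from \eqref{eq:varHS}, \eqref{eq:level} and Lemma \ref{lem:trace}.

For the full case, write $P^{\full}_{m,N}=\Pi_m\Pi_N'$, where $\Pi'_N$ projects onto the states with $j<N$. Using $1-P^{\full}_{m,N}=(1-\Pi_m)+\Pi_m(1-\Pi_N')$ and \eqref{eq:sym}, we get
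\[
\Var(\fluct^{\full}_{m,N}(g))\le\|(1-\Pi_m)g\Pi_m\|_{\HS}^2+\|(1-\Pi_N)g\Pi_N\|_{\HS}^2.
\]
We estimate the first term; the second is its special case $m=N$.

For $d=1,2,4,\dots$ with $d\le m$, let $Q_d$ project onto the levels $r$ with $d\le m-r<2d$. Write $g=u_d+v_d$, where $u_d$ is the part of $g$ with frequencies $|\xi|\le d$. Proposition \ref{prop:shell}, \eqref{eq:level} and Lemma \ref{lem:trace} give
\begin{align}
\|(1-\Pi_m)gQ_d\|_{\HS}^2&\le42q^{-m}\frac md\cE(u_d)+2d\|v_d\|_\Lambda^2\label{eq:dyadic}\\
&\le CN\big(d^{-1}\cE(u_d)+d\|v_d\|_0^2\big)+Cd\|g\|_s^2.\notag
\end{align}
By Plancherel's theorem, $\sum_d(d^{-1}\cE(u_d)+d\|v_d\|_0^2)\le C\|g\|_{1/2}^2$. Since $\sum_dd\le2m$ and $\sum_dQ_d=\Pi_m$, the claim follows.
\end{proof}

\section{Proof of the central limit theorem}\label{sec:CLT}

We return to the regime \eqref{eq:regime} and abbreviate $\sigma_N(g)^2=n^{-1}\Var(\fluct^\#_{m,N}(g))$. Both $\sigma_N$ and $\sqrt{V^\#}$ satisfy the triangle inequality. We put $\rho(x)=\sqrt{e^{\lambda x}-1}$.

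\subsection{Polynomial test functions}

\begin{proposition}\label{prop:poly}
Suppose that $m\to\infty$, and that $\tau<\infty$ or the ensemble is pure. Then $\sigma_N(p)^2\to V^\#(p)$ for every real polynomial $p$.
\end{proposition}

\begin{proof}
By \eqref{eq:rec} and \eqref{eq:varHS}, the variance is the sum of $|p_{r,j}(k,l)|^2$ over the steps $(k,l)$ that lead from an occupied state $(r,j)$ to an empty one. Only $|k|+|l|\le\deg p$ occur, and the terms are bounded. Up to $O(1)$ terms, these steps are the following.
\begin{itemize}
\item For the pure ensemble: all steps with $l\ne0$, from $r=m-1$ and $j<N$.
\item For the full ensemble: the steps with $l>0$ from $m-l\le r<m$ and $j<N$, and the steps with $k>0$ from $N-k\le j<N$ and $r<m$.
\end{itemize}
If $\tau>0$, Lemma \ref{lem:matrix} turns these sums into Riemann sums. Since $|\widehat p_{x,y}(k,l)|=|\widehat p_{x,y}(-k,-l)|$, we obtain \eqref{eq:Vpure} and \eqref{eq:Vfull}.

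Let $\tau=0$. By Lemma \ref{lem:matrix}, the steps across $j=N$ in the full ensemble contribute $\frac m2\|p\|^2_{H^{1/2}(\partial D_\lambda)}+o(m)$. For the other steps we have $r=m+O(1)$. With $x=j/N$, the path weights in the proof of Lemma \ref{lem:matrix} then satisfy
\[
\alpha=\rho(x)+o(1),\qquad\gamma=\sqrt{\lambda m/N}\,\big(e^{\lambda x/2}+o(1)\big)
\]
uniformly. Paths with at least two steps in $r$ have weight $O(m/N)$. Collecting the paths with exactly one such step, we find
\[
p_{r,j}(k,1)=-\sqrt{\lambda m/N}\,\Big(e^{\lambda x/2}\,\widehat{(\bar\partial p)}_{x,0}(k,0)+o(1)\Big).
\]
The same formula holds for $l=-1$, with $\partial p$ in place of $\bar\partial p$. Since $dt=\lambda e^{\lambda x}dx$ for $t=\rho(x)^2$, Parseval's identity gives
\[
\sum_{j<N}\sum_k|p_{m-1,j}(k,\pm1)|^2=m\|p\|^2_{H^1(D_\lambda^\circ)}+o(m).
\]
The steps with $|l|\ge2$ contribute $O(m^2/N)=o(m)$. The pure ensemble uses both signs $l=\pm1$, and the full ensemble uses only $l=1$. This gives \eqref{eq:V0}.
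\end{proof}

\subsection{Extension to Sobolev test functions}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
\emph{Step 1: smooth functions.} Let $g\in C_c^\infty$. If $m$ is fixed, convergence in distribution is \cite[Theorem 1.2]{JS26}. The exponential moments are bounded by Theorem \ref{thm:var} and Lemma \ref{lem:mgf}, so the variances converge too.

Let $m\to\infty$. By Lemma \ref{lem:mgf}, it suffices to show that $\sigma_N(g)^2\to V^\#(g)$. First suppose that $\tau<\infty$ or that the ensemble is pure. We use the cutoff argument of \cite[Section 6.3]{JS26}. Take $\chi\in C_c^\infty$ equal to $1$ on a disk that contains the support of $g$, the disk $\{|z|\le R_0\}$ and all points $Z_{x,y}$ entering $V^\#$. Take real polynomials $p_i\to g$ in $C^1$ on a disk containing the support of $\chi$. Then
\[
g-p_i=\chi(g-p_i)-(1-\chi)p_i.
\]
Apply Theorem \ref{thm:var} to the first term, noting that $\cE$ is dilation invariant, and Lemma \ref{lem:tail}(i) to the second. We obtain
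\[
\limsup_N\sigma_N(g-p_i)^2\le200e^\lambda\cE(\chi(g-p_i)),
\]
which tends to $0$ as $i\to\infty$. Moreover, $V^\#(g-p_i)\to0$ by Parseval's identity. Proposition \ref{prop:poly} now gives the claim.

It remains to treat the full ensemble with $\tau=\infty$. Let $f\in H^s$ be supported in $\{|z|\le R\}$, and take $T$ as in Lemma \ref{lem:tail}(ii). By \eqref{eq:varHS} and Lemma \ref{lem:trace}, replacing $m$ by $\lceil TN\rceil$ changes $\sigma_N(f)$ by $o(1)\|f\|_s$. After enlarging $T$, we have $f\circ Z_{x,y}=0$ for $y\ge T$, so $V^{\full}(f)$ is the same for $\tau=T$ and $\tau=\infty$. Hence both the limit of the variance and Proposition \ref{prop:Hs} carry over to $\tau=\infty$, for functions supported in a fixed disk.

\emph{Step 2: Sobolev functions.} Put $s=1$ if $\tau=0$. Choose real $g_i\in C_c^\infty$, supported in a fixed disk, with $g_i\to g$ in $H^s$. We use Theorem \ref{thm:var} if $\tau=0$. If $\tau>0$, then $n$ is comparable to $N$, and we use Proposition \ref{prop:Hs}. In both cases,
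\begin{equation}\label{eq:unif}
\limsup_N\sigma_N(f)\le C\|f\|_s
\end{equation}
for all real $f\in H^s$ supported in that disk.

We claim that $V^\#(g-g_i)\to0$. For $\tau=0$ this is the trace theorem. For $\tau>0$, Step 1 and \eqref{eq:unif} give $V^\#(g_{i'}-g_i)\le C^2\|g_{i'}-g_i\|_s^2$. By Lemma \ref{lem:density}, each Fourier coefficient in \eqref{eq:Vpure} and \eqref{eq:Vfull} is well defined, and converges in $L^2(dx)$ or $L^2(dy)$ as $i'\to\infty$. Fatou's lemma yields $V^\#(g-g_i)\le C^2\|g-g_i\|_s^2$.

Consequently $V^\#(g)<\infty$, $V^\#(g_i)\to V^\#(g)$ and $\sigma_N(g)^2\to V^\#(g)$. The characteristic functions at $u$ of the normalized statistics of $g$ and $g_i$ differ by at most $|u|\sigma_N(g-g_i)$. Letting $N\to\infty$ and then $i\to\infty$ proves the convergence in distribution.

\emph{Step 3: bounded functions.} Consider the pure ensemble with $\tau>0$. Let $f$ be bounded and continuous almost everywhere, with compact support. The weak convergence of the mean measure and \eqref{eq:varHS} give
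\[
\limsup_N\sigma_N(f)^2\le C\int f^2\varrho_\tau\,dA\le C\lambda^{-1}\|f\|_0^2.
\]
Also $V(f)\le C\|f\|_0^2$ by Lemma \ref{lem:density}. So Step 2 applies with approximation in $L^2$.
\end{proof}

\subsection{Necessity of the $H^1$ condition}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that $L=\liminf_N\sigma_N(g)<\infty$. Expanding the identity $\langle gz\varphi_{r,j},\varphi_{r,j+k}\rangle=\langle g\varphi_{r,j},\bar z\varphi_{r,j+k}\rangle$ by \eqref{eq:rec}, we get
\[
\gamma_{r+1,j+k}\,g_{r,j}(k,1)-\gamma_{r,j}\,g_{r-1,j}(k,1)=\alpha_{r,j+k}\,g_{r,j}(k-1,0)-\alpha_{r,j+1}\,g_{r,j+1}(k-1,0).
\]
Multiply by $\eta_k(j/N)$, where $\eta_k\in C_c^\infty(0,1)$, and sum over $j$ and over $r<m$. The left side telescopes in $r$ up to an error $o(m)$, because $\gamma_{r,j+k}-\gamma_{r,j}=O(N^{-1}\sqrt{m/N})$ and $g$ is bounded. On the right side, sum by parts in $j$, and use $\alpha_{r,j}=q^{-r/2}\rho(j/N)$ and Lemma \ref{lem:matrix}. This gives
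\[
\frac1m\sum_j\eta_k(j/N)\gamma_{m,j+k}\,g_{m-1,j}(k,1)\longrightarrow\int_0^1(\eta_k'\rho+k\eta_k\rho')\,\widehat g_{x,0}(k-1,0)\,dx.
\]

Now sum over finitely many $k$, and define $f(\rho(x)e^{i\theta})=\sum_k\eta_k(x)e^{-ik\theta}$. In polar coordinates, the sum of the limits is $\int g\,\bar\partial f\,dA$. The states of level $m$ are empty in both ensembles, so
\[
\sum_k\sum_{j<N}|g_{m-1,j}(k,1)|^2\le m\,\sigma_N(g)^2.
\]
We also have $\sum_{k,j}|\eta_k(j/N)|^2\gamma_{m,j+k}^2=m(\|f\|_0^2+o(1))$. By the Cauchy--Schwarz inequality,
\[
\Big|\int g\,\bar\partial f\,dA\Big|\le L\|f\|_0.
\]
This extends by approximation to all $f\in C_c^\infty(D_\lambda^\circ\setminus\{0\})$. Since $g$ is bounded, cutting $f$ off near the origin at radius $\delta$ changes the integral by $O(\delta)$. So the bound holds for all $f\in C_c^\infty(D_\lambda^\circ)$. Hence $\bar\partial g\in L^2(D_\lambda^\circ)$, and $g\in H^1(D_\lambda^\circ)$ because $g$ is real.

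Thus $\sigma_N(g)\to\infty$ whenever $g\notin H^1(D_\lambda^\circ)$. By Lemma \ref{lem:mgf}, the statistic divided by its standard deviation then converges to $\mathcal N(0,1)$. This rules out tightness on the scale $\sqrt m$.
\end{proof}

\subsection{The undeformed ensembles}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The classical ensembles are built in the same way from the complex Hermite polynomials. These form an orthonormal basis of $L^2(e^{-N|z|^2}dA)$ and satisfy \eqref{eq:rec} with $\alpha_{r,j}=\sqrt{j/N}$ and $\gamma_{r,j}=\sqrt{r/N}$. Each full level has constant intensity, so $\|f\pi_r\|_{\HS}^2=N\|f\|_0^2$.

Fix $m$ and $N$, dilate the $q$-deformed model by $(hN)^{-1/2}$, and let $h\to0$. After normalization, the polynomials \eqref{eq:phi} converge coefficientwise to the complex Hermite polynomials. The sums defining $\mq$ become Riemann sums for the Gaussian measure. Hence the matrix elements of any $g\in C_c^\infty$ converge to the classical ones.

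In the classical model, the left sides in Theorem \ref{thm:var} and Proposition \ref{prop:shell} are sums of squared matrix elements. In the deformed model they dominate the corresponding sums. By Fatou's lemma and the dilation invariance of $\cE$, both inequalities hold with $q=1$. They extend to $H^1$ by density.

In \eqref{eq:level} and \eqref{eq:dyadic}, the quantity $\|f\|_\Lambda^2$ is now replaced by $N\|f\|_0^2$. So Proposition \ref{prop:Hs} holds with $s=0$ for the pure ensemble and with $s=1/2$ for the full one.

Lemmas \ref{lem:tail}(i) and \ref{lem:matrix}, Proposition \ref{prop:poly} and the proof of Theorem \ref{thm:converse} use only the recurrence. They remain valid with $\rho(x)=\sqrt x$, and with $\lambda e^{\lambda x}$ replaced by $1$. The two measures in Lemma \ref{lem:density} are now bounded by $dA$, being averages of translates of restrictions of $dA$. For fixed $m$ and $g\in C_c^\infty$, convergence in distribution with the variances \eqref{eq:V0} is \cite[Theorem 1.1]{HW19}. With these inputs, the proof of Theorem \ref{thm:CLT} applies unchanged.
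\end{proof}

\begin{thebibliography}{99}
\bibitem{BD14} J. Breuer and M. Duits, \emph{The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles}, Adv. Math. \textbf{265} (2014), 441--484.
\bibitem{BD17} J. Breuer and M. Duits, \emph{Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients}, J. Amer. Math. Soc. \textbf{30} (2017), 27--66.
\bibitem{Ch26} D. Chafa\"i, \emph{An optimal Poincar\'e inequality for the complex Ginibre log-gas}, arXiv:2608.19358.
\bibitem{CKK99} N. Ciccoli, E. Koelink and T. H. Koornwinder, \emph{$q$-Laguerre polynomials and big $q$-Bessel functions and their orthogonality relations}, Methods Appl. Anal. \textbf{6} (1999), 109--127.
\bibitem{DL21} A. Deleporte and G. Lambert, \emph{Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators}, arXiv:2109.02121.
\bibitem{DL23} A. Deleporte and G. Lambert, \emph{Central limit theorem for smooth statistics of one-dimensional free fermions}, arXiv:2304.12275.
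\bibitem{HH13} A. Haimi and H. Hedenmalm, \emph{The polyanalytic Ginibre ensembles}, J. Stat. Phys. \textbf{153} (2013), 10--47.
\bibitem{HW19} A. Haimi and A. Wennman, \emph{A central limit theorem for fluctuations in polyanalytic Ginibre ensembles}, Int. Math. Res. Not. (2019), 1350--1372.
\bibitem{JS26} Y.-G. Jung and R. Sato, \emph{$q$-Deformed polyanalytic Ginibre point processes: construction and central limit theorems for linear statistics}, arXiv:2609.06904.
\bibitem{Ko26} Y. A. Kordyukov, \emph{Determinantal point processes associated with the Bochner--Schr\"odinger operator}, arXiv:2605.13575.
\bibitem{KV99} A. B. J. Kuijlaars and W. Van Assche, \emph{The asymptotic zero distribution of orthogonal polynomials with varying recurrence coefficients}, J. Approx. Theory \textbf{99} (1999), 167--197.
\bibitem{RV07} B. Rider and B. Vir\'ag, \emph{The noise in the circular law and the Gaussian free field}, Int. Math. Res. Not. (2007), Art. ID rnm006.
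\bibitem{RV07b} B. Rider and B. Vir\'ag, \emph{Complex determinantal processes and $H^1$ noise}, Electron. J. Probab. \textbf{12} (2007), 1238--1257.
\bibitem{So02} A. Soshnikov, \emph{Gaussian limit for determinantal random point fields}, Ann. Probab. \textbf{30} (2002), 171--187.
\end{thebibliography}

\end{document}
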